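\documentclass[12pt,aps]{revtex4}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount

\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Fractional flavored instanton in QCD on a twisted torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that confined QCD with $N$ massless flavors has extended flavor instantons which need no Skyrme term. If the transverse torus carries a flavor 't Hooft twist, the two-derivative chiral Lagrangian has a smooth stable S-Skyrmion of finite action. It is exponentially localized in Euclidean time and carries a fractional baryon current. We prove its existence for every $N\geq2$ and bound its tension from both sides. At large $N$ the current is exactly $1/N$ and the tension is of order $f_\pi^2\sqrt{A/N}$, where $A$ is the area of the torus. At every temperature we obtain a solution made of $N$ fractional constituents. The size of these defects is set by the torus, so they lie within the range of Chiral Perturbation Theory (ChPT).
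\end{abstract}
\maketitle

\section{Introduction}

Defects which are extended in space and localized in time were introduced in string theory as S-branes \cite{sg}. Gorsky and Grekov \cite{gg} pointed out that confined QCD has an object of this kind. Their S-Skyrmion is the Skyrmion \cite{witten} with its worldline turned along $x_3$, so that the baryon charge becomes a quantized current. They compared it with the Thouless pump \cite{thouless}. By analogy with the caloron they also suggested that at finite temperature it splits into $N\equiv N_f$ constituents with fractional currents.

This picture has two weak points. First, the S-Skyrmion of \cite{gg} is stabilized by the Skyrme term or by its holographic counterpart. It has hadronic size, where all orders of ChPT are equally important, so its tension and even its existence as a classical solution depend on the model. Second, the constituents were not obtained as solutions of the QCD effective action.

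Fractional Skyrmions have been studied in related settings. On $\mathbb R^2\times S^1$ with a flavor holonomy they are global vortices \cite{hw,nitta}. As noted in \cite{nitta} they do not need the Skyrme term, but the action of each one diverges logarithmically. The half-Skyrmion crystals \cite{crystal,ms} have finite energy per cell and were found numerically with the Skyrme term. The neutral pion wall \cite{ss} is under control in ChPT, but its baryon number is induced by a magnetic field rather than by winding. The closest work is by Tanizaki and \"Unsal \cite{tu}, who put QCD on a torus with a flavor 't Hooft twist \cite{thooft}. They found that the pions are gapped and that there are $N$ vacua, which match a discrete anomaly involving the baryon number \cite{tanizaki}. To our knowledge the classical solution which joins these vacua has not been constructed.

Here we construct it and identify it as the fractional S-Skyrmion. Let the transverse torus have area $A$, shortest period $d$ and modulus $\tau$, and label the vacua by $\mathbb Z_N$. We denote by $\sigma$ the action per unit length and by $J$ the baryon number transported along $x_3$. For the two-derivative chiral Lagrangian we prove the following.

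\begin{enumerate}
\item[(i)] For every $N\geq2$ and every torus, the least action among all fields joining different vacua is attained by a smooth solution. It is exponentially localized in Euclidean time. If it shifts the vacuum by $k\neq0$, then $J\in k/N+\mathbb Z$.

\item[(ii)] The minimum with $k=1$ is attained by such a solution for $N=2,3$ on any torus, for $N\leq17$ on the square torus, and for all $N$ above some $N_0(\tau)$. Its tension obeys
\beq\label{main}
2\pi f_\pi^2\,d\,\sin\frac{\pi}{N}\;\leq\;\sigma\;\leq\;8f_\pi^2\,\frac{\sqrt{\pi A(N-1)}}{N}.
\eeq

\item[(iii)] For $N\geq N_0(\tau)$ this solution has exactly $J=1/N$, and
\beq\label{mainN}
7.3\,f_\pi^2\sqrt{A/N}\;\leq\;\sigma\;\leq\;14.2\,f_\pi^2\sqrt{A/N}.
\eeq

\item[(iv)] For every $N$, every torus and every temperature there is a smooth solution made of $N$ constituents equally spaced on the thermal circle, each with $J\in1/N+\mathbb Z$.

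\item[(v)] For $N=2$ on a rectangular torus there are smooth solutions with exactly $J=1/2$ per constituent, at zero and at any finite temperature.
\end{enumerate}

Section II recalls the twisted chiral Lagrangian and describes its sectors. The single S-Skyrmion and statements (i)--(iii) are the subject of Section III. In Section IV we turn to arrays, prove (iv) and (v), and discuss the physical meaning. The questions left open are collected in the Conclusion.

\section{Pions on the twisted torus}

Put $z=x_1+ix_2$ and let $\Sigma$ be the torus with periods $\ell$ and $\ell\tau$, so that $A=\ell^2\,{\rm Im}\,\tau$. The coordinate $x_3$ is a circle of length $R$, and $t$ is the Euclidean time. Let $\omega=e^{2\pi i/N}$, and let $\Gamma_1,\Gamma_2$ be the clock and shift matrices, $(\Gamma_1v)_j=\omega^jv_j$ and $(\Gamma_2v)_j=v_{j+1}$ with $j\in\mathbb Z_N$. The chiral field $U\in SU(N)$ obeys
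\beq\label{twist}
U(z+\ell)=\Gamma_1U(z)\Gamma_1^{-1},\qquad U(z+\ell\tau)=\Gamma_2U(z)\Gamma_2^{-1}.
\eeq
For the quarks, the phase in the commutator of $\Gamma_1$ and $\Gamma_2$ can be compensated by a magnetic flux of the vector $U(1)$, or by a color twist when $N=N_c$ \cite{tu}. Neither appears in the chiral Lagrangian at order $p^2$.

We write $\nabla$ for the gradient along $\Sigma$ and $\partial$ for the gradient in $(t,x_1,x_2)$. Also $|X|^2=\Tr X^\dagger X$, $\|X\|^2=\int_\Sigma|X|^2$ and $L_\mu=U^{-1}\partial_\mu U$. For a field independent of $x_3$ the action is $\sigma R$, where
\beq\label{energy}
\sigma=\frac{f_\pi^2}{4}E,\qquad E[U]=\int dt\,\big(\|\dot U\|^2+\|\nabla U\|^2\big).
\eeq
We call $E$ the energy. A dependence on $x_3$ only adds a positive term to the action, so a minimizer of $E$ also minimizes the four-dimensional action. We admit all fields with square-integrable derivatives and do not assume that they are continuous.

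The twist produces a gap. Expand a matrix field $X$ obeying (\ref{twist}) in the basis $\Gamma_1^a\Gamma_2^b$. The coefficients are periodic up to $N$-th roots of unity, so their momenta lie in $1/N$ times the reciprocal lattice. Zero momentum occurs only for the unit matrix. Hence
\beq\label{gap}
\|X-w\|\leq\frac1m\|\nabla X\|,\qquad w=\frac1{NA}\int_\Sigma\Tr X,\qquad m=\frac{2\pi d}{NA}.
\eeq
In particular the vacua are $U=\omega^k$.

Apply (\ref{gap}) to $X=U(t)$, which defines a function $w(t)$ with $\|U-w\|^2=NA(1-|w|^2)$. Since $\det U=1$ and the determinant is Lipschitz on bounded sets,
\beq\label{near}
|w^N-1|\leq{\rm const}\,\|U-w\|\leq{\rm const}\,\|\nabla U\|.
\eeq
Since $\Tr L_t=0$, we have $\Tr\dot U=\Tr[(U-w)L_t]$, and therefore
\beq\label{wdot}
|\dot w|\leq\frac{\|U-w\|\,\|\dot U\|}{NA}\leq\frac{\|\dot U\|^2+\|\nabla U\|^2}{4\pi d}.
\eeq
If $E$ is finite, (\ref{wdot}) shows that $w$ has limits as $t\to\pm\infty$. By (\ref{near}) they are $N$-th roots of unity, and $U(t)$ tends to the corresponding vacua in $L^2(\Sigma)$. We say that $U$ is in the sector $k\in\mathbb Z_N$ if $w(+\infty)=\omega^kw(-\infty)$. Multiplying $U$ by a root of unity, we may take $w(-\infty)=1$. Let $E_k$ be the infimum of $E$ in the sector $k$. Time reversal gives $E_k=E_{-k}$.

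\section{Fractional S-Skyrmion in ChPT}

\subsection{Currents}

The baryon number which crosses a section $x_3={\rm const}$ during the whole process is
\beq\label{J}
J[U]=-\frac1{8\pi^2}\int dt\int_\Sigma\Tr\big(L_t[L_1,L_2]\big).
\eeq
We first evaluate it on an explicit field. Consider the theta functions
\beq
\psi_j(z)=\sum_{n\in j+N\mathbb Z}\exp\Big(\frac{i\pi\tau n^2}{N}+\frac{2\pi inz}{N\ell}\Big),\qquad j\in\mathbb Z_N,
\eeq
which describe the fractional $\mathbb{CP}^{N-1}$ lump \cite{hmnot}. They satisfy
\beq\label{theta}
\psi(z+\ell)=\Gamma_1\psi(z),\qquad\psi(z+\ell\tau)=e^{-i\pi\tau/N-2\pi iz/(N\ell)}\,\Gamma_2\psi(z).
\eeq
They have no common zero. Indeed, the set of common zeros is invariant under $z\to z+\ell\tau$, while the zeros of $\psi_0$ form a single orbit of the lattice $\ell(\mathbb Z+N\tau\mathbb Z)$. Thus $P=\psi\psi^\dagger/|\psi|^2$ is a smooth projector obeying (\ref{twist}). Since $\psi$ is holomorphic,
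\beq\label{lump}
|\nabla P|^2=-2i\Tr\big(P[\partial_1P,\partial_2P]\big)=\nabla^2\ln|\psi|^2,\qquad\|\nabla P\|^2=\frac{4\pi}N.
\eeq
The last equality holds because $\ln|\psi|^2-2\pi x_2^2/(NA)$ is periodic by (\ref{theta}).

Now define
\beq\label{trial}
U_0=\exp\Big[i\theta(t)\Big(\frac1N-P\Big)\Big]=e^{i\theta/N}\big[1+(e^{-i\theta}-1)P\big],
\eeq
where $\theta$ grows from $0$ to $2\pi$. This field goes from $1$ to $\omega$. Using $P(\partial_iP)P=0$ one finds
\beq
\Tr\big(L_t[L_1,L_2]\big)=4i\dot\theta\sin^2\frac\theta2\,\Tr\big(P[\partial_1P,\partial_2P]\big),
\eeq
and (\ref{lump}) gives $J[U_0]=1/N$.

Let $U$ be any smooth field in the sector $k$ which approaches its vacua exponentially, together with its first derivatives. Then
\beq\label{quant}
J[U]\in\frac kN+\mathbb Z.
\eeq
The argument is the one familiar for twisted gauge transformations \cite{thooft}. The current is additive under products of fields, since the cross term is the derivative of a single-valued two-form. So it is enough to show that $J[W]$ is an integer for $W=UU_0^{-k}$, which tends to $1$ at both ends. Since $\pi_1(SU(N))=\pi_2(SU(N))=0$, we can deform $W$ to $1$ on the edges and then on the faces of a fundamental cell. The deformation is carried to the identified edges and faces by $\Gamma_{1,2}$, which leave $1$ fixed. It does not change $J$, and it turns $W$ into a map $S^3\to SU(N)$, whose winding number is an integer.

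\subsection{Tension}

By (\ref{lump}) the energy of the field (\ref{trial}) is
\beq\label{Etrial}
E[U_0]=\int dt\Big[A\,\frac{N-1}N\,\dot\theta^2+\frac{16\pi}N\sin^2\frac\theta2\Big].
\eeq
It is minimized by the sine-Gordon kink $\theta=4\arctan e^{\kappa t}$ with $\kappa^2=4\pi/[A(N-1)]$. This gives an upper bound on $E_1$. A lower bound follows by integrating (\ref{wdot}), since $w$ must travel at least the distance $|1-\omega^k|$. Thus
\beq\label{bounds}
E_1\leq\frac{32\sqrt{\pi A(N-1)}}N,\qquad E_k\geq8\pi d\,\Big|\sin\frac{\pi k}N\Big|,
\eeq
which proves (\ref{main}). On the hexagonal torus, where $d^2=2A/\sqrt3$, the window is narrow:
\beq
6.75\leq\frac{\sigma}{f_\pi^2\sqrt A}\leq7.09\quad(N=2),\qquad5.84\leq\frac{\sigma}{f_\pi^2\sqrt A}\leq6.69\quad(N=3).
\eeq
The positive lower bound is the essential difference from infinite space. There a rescaling of the coordinates takes the two-derivative energy of a Skyrmion to zero.

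\subsection{Existence}\label{exist}

A minimizing sequence could break into several defects which run away from each other in time. We control this by the standard splitting argument for heteroclinic orbits \cite{cc}. The claim is that for each $k\neq0$ there are fields $U^1,\dots,U^p$, in sectors $k_1,\dots,k_p$, such that
\beq\label{split}
\sum_jk_j=k\pmod N,\qquad\sum_jE[U^j]\leq E_k.
\eeq

Let $U_n$ be a minimizing sequence in the sector $k$. Choose $\delta$ so that the closed discs of radius $\delta$ around the $N$-th roots of unity are disjoint. Let $K_n$ be the set of times at which $w_n$ lies outside the open discs. It is nonempty because $k\neq0$.

The first inequality in (\ref{wdot}) gives $|w_n(t)-w_n(s)|^2\leq E[U_n]\,|t-s|/(NA)$. So each point of $K_n$ is the center of an interval of fixed length on which $w_n$ stays at least $\delta/2$ away from the roots of unity. By (\ref{near}) such an interval carries a fixed positive energy, and only a bounded number of them can be disjoint. After passing to a subsequence, $K_n$ therefore lies within a fixed distance of some times $t_n^1<\dots<t_n^p$, with $t_n^{j+1}-t_n^j\to\infty$. On each of the remaining $p+1$ intervals $w_n$ stays in one disc. We may assume that the centers $\omega^{a_0},\dots,\omega^{a_p}$ of these discs do not depend on $n$.

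Along a further subsequence the shifted fields $U_n(t+t_n^j)$ converge weakly in $H^1_{\rm loc}$, and almost everywhere, to an $SU(N)$-valued field $U^j$ obeying (\ref{twist}). The shifted functions $w_n$ converge locally uniformly. Lower semicontinuity of the energy on disjoint time windows gives the inequality in (\ref{split}). The field $U^j$ lies in the sector $k_j=a_j-a_{j-1}$, which proves the claim.

Let $E_*=\min_{k\neq0}E_k>0$, and apply (\ref{split}) to a sector with $E_k=E_*$. Some $k_j$ is nonzero, and that $U^j$ has energy $E_*$. This is the minimizer in (i).

Next apply (\ref{split}) to $k=1$. If only one $k_j$ is nonzero, then it equals $1$ and $U^j$ attains $E_1$. Otherwise $E_1\geq2E_*$. Hence
\beq\label{crit}
E_1<2E_*\quad\Longrightarrow\quad E_1\ \text{is attained}.
\eeq
For $N=2,3$ we have $E_1=E_*$, so (\ref{crit}) applies on any torus.

For $N\geq4$, two nonzero $k_j$ with sum $1$ cannot both be $\pm1$. Also $3\sin\frac\pi N\geq\sin\frac\pi N+\sin\frac{2\pi}N$. So any splitting into two or more nonzero sectors costs at least $8\pi d\,(\sin\frac\pi N+\sin\frac{2\pi}N)$. On the square torus this exceeds the upper bound (\ref{bounds}) whenever
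\beq
4\sqrt{\frac{N-1}\pi}<N\Big(\sin\frac\pi N+\sin\frac{2\pi}N\Big).
\eeq
Both sides increase with $N$. The right side at $N=4$ is $6.83$, while the left side at $N=10$ is $6.77$. The right side at $N=11$ is $9.046$, while the left side at $N=17$ is $9.027$. So $E_1$ is attained for all $N\leq17$. This includes every number of flavors for which three-color QCD is asymptotically free.

\subsection{Absence of collapse}\label{smooth}

Without the Skyrme term one may fear that the minimizer has a core of zero size. We use the theorem of Schoen and Uhlenbeck \cite{su}. It states that a locally energy-minimizing map from a three-dimensional domain to a compact manifold is smooth outside a discrete set. At a singular point it has an energy-minimizing tangent map $g(x/|x|)$, where $g$ is a nonconstant smooth harmonic map on $S^2$. For the target $SU(N)$, Krantz \cite{krantz} has shown that stable stationary harmonic maps are smooth outside a set of codimension four. We need only the local three-dimensional case, and derive it with the unitons of Uhlenbeck and Valli \cite{uniton}.

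Let $\zeta$ be a complex coordinate on $S^2$ and put $L=g^{-1}dg$. The equation of motion and the flatness of $L$ give
\beq
\partial_{\bar\zeta}L_\zeta+\tfrac12[L_{\bar\zeta},L_\zeta]=0.
\eeq
Thus $L_\zeta d\zeta$ is a holomorphic matrix-valued one-form for the holomorphic structure $\partial_{\bar\zeta}+\frac12L_{\bar\zeta}$ on the trivial bundle $\mathbb C^N$. By the Birkhoff--Grothendieck theorem this bundle is $\bigoplus_j\mathcal O(n_j)$ with $\sum_jn_j=0$. The canonical bundle has degree $-2$, so $L_\zeta$ can map $\mathcal O(n_i)$ to $\mathcal O(n_j)$ only if $n_j\geq n_i+2$. Since $L\neq0$, some $n_j$ is positive. The subbundle $V=\bigoplus_{n_j>0}\mathcal O(n_j)$ is holomorphic and invariant under $L_\zeta$. Its rank $r$ satisfies $1\leq r\leq\deg V$.

Let $\Pi$ be the orthogonal projector onto $V$, and define the one-forms
\beq
a=\tfrac12(1-\Pi)L\,\Pi,\qquad b=(1-\Pi)(d\Pi)\Pi.
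\eeq
Invariance of $V$ means $a_\zeta=0$, and holomorphicity means $a_{\bar\zeta}=-b_{\bar\zeta}$. Under $g\to ge^{sX}$ the term of order $s^2$ in the energy is $Q=\int(|dX|^2+\langle[L,X],dX\rangle)$, where $\langle X,Y\rangle=-\Tr XY$. For $X=i(\Pi-r/N)$ it equals
\beq
Q=2\int_{S^2}\sum_{i=1,2}\big(|b_i|^2+2\,{\rm Re}\Tr a_i^\dagger b_i\big)=4\int_{S^2}\big(|b_\zeta|^2-|b_{\bar\zeta}|^2\big)=-4\pi\deg V.
\eeq
The last step is the formula $\deg V=\frac i{2\pi}\int\Tr(\Pi\,d\Pi\wedge d\Pi)$.

Now perturb the cone $g(x/|x|)$ by $\eta(\rho)X$, where $\rho=|x|$. Since $|X|^2=r(1-r/N)$, the second-order change of the energy is
\beq
4\pi\int d\rho\,\big[r(1-r/N)\rho^2\eta'^2-\eta^2\deg V\big]\leq4\pi r\int d\rho\,(\rho^2\eta'^2-\eta^2).
\eeq
By the sharp Hardy inequality, the infimum of $\int\rho^2\eta'^2/\int\eta^2$ over compactly supported $\eta$ is $1/4$. So the change can be made negative, and the cone is not a minimizer. Therefore our minimizers have no singular points. They are smooth solutions of $\partial_\mu L_\mu=0$.

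\subsection{Localization in Euclidean time}\label{local}

For a smooth solution put $u^2=\sum_\mu|L_\mu|^2$ and $H_{\mu\nu}=\frac12(\partial_\mu L_\nu+\partial_\nu L_\mu)$. Anti-Hermitian matrices obey $|[X,Y]|^2\leq2|X|^2|Y|^2$, as one sees by diagonalizing $X$. The Bochner formula then gives
\beq\label{bochner}
\tfrac12\partial^2u^2=|H|^2-\tfrac12\sum_{\mu<\nu}|[L_\mu,L_\nu]|^2\geq|\partial u|^2-\tfrac13u^4.
\eeq
Here we used $u\,\partial_\mu u=\langle L_\nu,H_{\mu\nu}\rangle$, which implies $|\partial u|\leq|H|$.

We shall need Schoen's estimate \cite{schoen}. There are constants $\epsilon_0$ and $c_0$ such that, for a ball $B_\rho$,
\beq\label{eps}
\frac1\rho\int_{B_\rho}u^2\leq\epsilon_0\quad\Longrightarrow\quad\sup_{B_{\rho/2}}u^2\leq\frac{c_0}{\rho^3}\int_{B_\rho}u^2.
\eeq
Its proof uses only the monotonicity formula and the inequality (\ref{bochner}). So the constants do not depend on $N$.

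If $E$ is finite, (\ref{eps}) shows that $u\to0$ uniformly as $t\to+\infty$. Then $U$ tends uniformly to its vacuum, and we can write $U=\omega^ke^X$ with $X$ small, traceless and twisted. In these normal coordinates the equation of motion gives $|\partial^2X|\leq{\rm const}\,|X||\partial X|^2$. Put $y(t)=\|X\|^2$. For any $\epsilon\in(0,1)$ and large enough $t$, wherever $y>0$, the gap (\ref{gap}) gives
\beq
\tfrac12\ddot y\geq(1-\epsilon)\big(\|\dot X\|^2+\|\nabla X\|^2\big)\geq(1-\epsilon)\Big(\frac{\dot y^2}{4y}+m^2y\Big).
\eeq
Hence $Y=y^{(1+\epsilon)/2}$ obeys $\ddot Y\geq(1-\epsilon^2)m^2Y$. By the maximum principle $Y\leq{\rm const}\,e^{-mt\sqrt{1-\epsilon^2}}$. Elliptic estimates turn this into a pointwise bound on $X$ and its derivatives.

The same argument applies at $t\to-\infty$. So the solution approaches its vacua as $O(e^{-m'|t|})$ for every $m'<m$. In particular (\ref{quant}) applies to it, which completes the proof of (i).

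\subsection{Large number of flavors}

So far only the fractional part of the current is known, and the bounds (\ref{bounds}) scale differently with $N$. Both defects are removed at large $N$ by an inequality which bounds the current by the \emph{square} of the energy.

Fix $\tau$ and use units in which $A=1$. In this subsection $c$ denotes constants which depend only on $\tau$. We claim that any smooth solution of sufficiently small energy obeys
\beq\label{sq}
E^2\geq36\sqrt6\,\pi^2\,(1-cE)\,|J|,
\eeq
where the required smallness does not depend on $N$.

First, (\ref{eps}) with $\rho=d/2$ gives $\sup u^2\leq cE$. Put $I=\int u^4$ and $v(t)^2=\int_\Sigma u^2$, so that $\int v^2dt=E$. Integrating (\ref{bochner}) we get
\beq\label{kato}
\int\dot v^2dt\leq\int|\partial u|^2\leq\frac I3.
\eeq
The Poincar\'e inequality for the periodic function $u^2$ gives
\beq
\int_\Sigma u^4-v^4\leq c\int_\Sigma|\nabla u^2|^2\leq cE\int_\Sigma|\nabla u|^2.
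\eeq
We integrate this over $t$, use (\ref{kato}), and apply the Sz.-Nagy inequality $\int v^4\leq3^{-1/2}(\int v^2)^{3/2}(\int\dot v^2)^{1/2}$ \cite{nagy}. The result is
\beq
(1-cE)\,I\leq\int v^4dt\leq\frac13E^{3/2}I^{1/2},
\eeq
and therefore
\beq
\int u^3\leq(EI)^{1/2}\leq\frac{E^2}{3(1-cE)}.
\eeq
Finally $|\Tr(L_t[L_1,L_2])|\leq\sqrt2\,|L_t||L_1||L_2|\leq\sqrt2\,u^3/(3\sqrt3)$. Inserting this into (\ref{J}) proves (\ref{sq}).

By (\ref{bounds}) we have $E_*^2\leq E_1^2\leq1024\pi/N$, which is small at large $N$. The minimizer with energy $E_*$ has $|J|\geq1/N$ by (\ref{quant}). So (\ref{sq}) gives
\beq\label{low}
E_*^2\geq\frac{36\sqrt6\,\pi^2}N\big(1-cN^{-1/2}\big).
\eeq
The ratio of the two coefficients is $1024\pi/(36\sqrt6\,\pi^2)<3.7<4$. Hence $E_1<2E_*$ for large $N$, and $E_1$ is attained by (\ref{crit}). This completes (ii).

Applying (\ref{sq}) to this minimizer we find $|J|<4/N$. Together with (\ref{quant}) this forces $J=1/N$. Since $(36\sqrt6\,\pi^2)^{1/2}/4>7.37$ and $8\sqrt\pi<14.2$, the bounds (\ref{low}) and (\ref{bounds}) give (\ref{mainN}). This proves (iii).

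\section{Arrays of space-like defects}

\subsection{Finite temperature}

Let $t$ have period $\beta=1/T$. Minimize the energy on a time interval of length $\beta/N$ among the fields obeying (\ref{twist}) and
\beq\label{thermal}
U(t+\beta/N)=\omega\,U(t).
\eeq
This class contains (\ref{trial}) with $\theta=2\pi Nt/\beta$. The cell is compact, so a minimizing sequence has a weak $H^1$ limit in the same class, and the limit is a minimizer. It is smooth by Section \ref{smooth}. The proof of (\ref{quant}) applies with $W=UU_0^{-1}$ periodic in time, so the current of one cell lies in $1/N+\mathbb Z$.

Since $\omega^N=1$, the solution has the ordinary period $\beta$. It consists of $N$ equally spaced constituents which differ only by a $\mathbb Z_N$ chiral rotation. Its total current is an integer equal to $1$ modulo $N$, and so it never vanishes. This proves (iv), and realizes the fractionalization suggested in \cite{gg} by an exact solution. We have shown that it is a minimum among the fields obeying (\ref{thermal}); we do not claim stability against all $\beta$-periodic perturbations.

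The tension $\sigma_T$ of the whole array satisfies
\beq\label{highT}
0\leq\sigma_T-\pi^2f_\pi^2N(N-1)AT\leq\frac{2\pi f_\pi^2}{NT}.
\eeq
The upper bound is (\ref{Etrial}) with linear $\theta$. For the lower bound, keep only $\|\dot U\|^2$ and note that each time line joins $U$ to $\omega U$. The squared distance between these points of $SU(N)$ is the minimum of $4\pi^2\sum_j(1/N+n_j)^2$ over integers with $\sum_jn_j=-1$, which is $4\pi^2(N-1)/N$. Thus (\ref{highT}) determines the tension asymptotically when $AT^2\gg1$.

Since $\Gamma_1^N=\Gamma_2^N=1$, the solution is strictly periodic on the torus with periods $N\ell$ and $N\ell\tau$. So even with no twist at all, the two-derivative Lagrangian has a smooth solution of finite action and nonzero current on every product of a flat two-torus with the $t$ and $x_3$ circles.

\subsection{Two flavors}

For $N=2$ on a rectangular torus with sides $\ell_1,\ell_2$, the current can be fixed exactly by reflection symmetries, like those used for Skyrme crystals \cite{crystal}. Write $U=\phi_0+i\phi_a\sigma_a$ with $\phi\in S^3$ and Pauli matrices $\sigma_a$. Here $\Gamma_1=\sigma_3$ and $\Gamma_2=\sigma_1$. Consider the reference field
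\beq
\chi=(\sin h,\ \vec n\cos h),\qquad\vec n\propto\Big(\sin\frac{\pi x_1}{\ell_1},\ \cos\frac{\pi x_1}{\ell_1}\cos\frac{\pi x_2}{\ell_2},\ \sin\frac{\pi x_2}{\ell_2}\Big),\qquad|\vec n|=1.
\eeq
We take $h=2\pi t/\beta$ at finite temperature and $h=\arctan\sinh(t/\ell_1)$ at $\beta=\infty$. This field obeys (\ref{twist}), and at finite $\beta$ it obeys (\ref{thermal}).

On the doubled torus, which contains four cells, $\vec n$ takes the value $(0,1,0)$ at exactly two points, $(0,0)$ and $(\ell_1,\ell_2)$. The Jacobians there are equal and nonzero. So $\vec n$ has degree $\pm2$ on four cells, and one constituent of $\chi$ has $J=\pm1/2$.

Minimize the energy among the fields whose components have the same parities as those of $\chi$ under reflection in the planes $x_i\in\frac12\ell_i\mathbb Z$ and $t\in\frac14\beta\mathbb Z$. At $\beta=\infty$ the only time plane is $t=0$. Such a field is determined by its values in the box $0<x_i<\ell_i/2$, $0<t<\beta/4$, with each component vanishing on the faces where it is odd. A minimizer exists by weak compactness. Replacing each $\phi_\alpha$ by $|\phi_\alpha|$ in the box, we may assume that $\phi_\alpha\chi_\alpha\geq0$ everywhere for each $\alpha$. At $\beta=\infty$ this forces $\phi_0\to\pm1$ as $t\to\pm\infty$. Averaging test variations over the reflections shows that $\phi$ is a weak solution of
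\beq\label{sphere}
-\partial^2\phi_\alpha=|\partial\phi|^2\phi_\alpha.
\eeq

No component vanishes identically. For $\phi_0$ this is clear, since $\phi_0=1$ at $t=\beta/4$, or in the limit $t\to\infty$. For each $a=1,2,3$ there is a corner of the box at $t=0$ where $\phi_a$ is even under all three reflections, while each other component is odd under one of them. These corners are $(x_1,x_2)=(\ell_1/2,0)$, $(0,0)$ and $(0,\ell_2/2)$ respectively.

Suppose that $\phi_a\equiv0$. Then $\phi$ has zero mean on small spheres around that corner. The first nonzero eigenvalue of the Laplacian on the unit sphere is $2$, so $\int_{S_\rho}|\partial\phi|^2\geq8\pi$ for almost every small radius $\rho$. Switch on the missing component as $s\eta(\rho)$ and multiply the others by $\sqrt{1-s^2\eta^2}$. This respects the symmetries. At order $s^2$ the energy of the ball changes by at most $4\pi s^2\int(\rho^2\eta'^2-2\eta^2)\,d\rho$. By the Hardy inequality this is negative for a suitable $\eta$, which is a contradiction.

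By (\ref{sphere}), $|\phi_\alpha|$ is superharmonic on each region where $\chi_\alpha\neq0$. By the weak Harnack inequality it is locally bounded away from zero there. Since $\chi$ never vanishes, every point has a neighborhood which $\phi$ maps into a compact subset of an open hemisphere. A weakly harmonic map with this property is smooth \cite{hkw}. At $\beta=\infty$ it is also exponentially localized, by Section \ref{local}.

Finally $\phi\cdot\chi>0$ everywhere. So $(1-s)\phi+s\chi$, normalized to unit length, deforms $\phi$ into $\chi$ within the same boundary conditions, and $J=\pm1/2$. Replacing $U$ by $U^\dagger$ if necessary we get $J=1/2$, which proves (v). At finite temperature the two constituents add up to an S-Skyrmion with exactly unit current.

\subsection{Thouless pump and lattice QCD}

The statements above are exact for the action (\ref{energy}). Their use in QCD rests on the usual chiral power counting and on the semiclassical approximation.

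At fixed $N$ and $\tau$ the zero-temperature solution is a smooth function of the coordinates measured in units of $\sqrt A$. Its action is of order $f_\pi^2R\sqrt A$. The terms of order $p^4$ and the pion loops contribute $O(R/\sqrt A)$, up to logarithms. So when $f_\pi^2A\gg1$ and $R\gtrsim\sqrt A$, the action is large and its relative corrections are small. The ratio $\sigma/(f_\pi^2\sqrt A)$ then tends to a number which depends only on $N$ and $\tau$. No such limit is available for a Skyrmion of hadronic size.

The analogy with the Thouless pump now becomes literal. The system has a gap along $x_3$, and an elementary S-Skyrmion takes it from one vacuum to the next while moving the baryon number $J\in1/N+\mathbb Z$ around the circle. The vacuum returns to itself after $N$ steps, when the transported charge has become an integer. The fractional part of $J$ is the one expected from the anomaly of \cite{tanizaki,tu}. What the solution adds is the cost of the process.

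On a spatial three-torus the S-Skyrmion is the tunneling event between the $N$ vacua. Semiclassically it splits their energies by an amount proportional to $e^{-\sigma R}$. For two or three massless flavors the exponent is bounded by (\ref{main}) with no free parameter other than $f_\pi$, which could be tested in lattice QCD near the chiral limit.

\section{Conclusion}

We have shown that the S-Skyrmion exists as an exact, stable solution of the leading-order chiral Lagrangian once the transverse torus is twisted. It has finite action, it is localized in Euclidean time, and its current is quantized in units of $1/N$. At finite temperature $N$ constituents form a solution with integer current. None of this uses the Skyrme term or a holographic model. The price is the finite transverse volume: our results say nothing about the S-Skyrmion in infinite space.

Several questions remain. We have fixed the integer part of the current at large $N$, where the threshold $N_0$ is not explicit, and for the symmetric solutions with $N=2$. We expect $J=1/N$ for all elementary minimizers, up to sign when $N=2$, but have not proved it. Nor have we proved that the symmetric $N=2$ solution is the absolute minimizer. For $N\geq4$ outside the cases listed in (ii), we know that the lightest fractional S-Skyrmion exists at zero temperature, but not which vacua it joins.

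It would be useful to compute the fluctuation determinant and to include the quark masses. It would also be interesting to lift the solution to holographic QCD, where it should be related to a fractional instanton on the flavor branes.

\end{document}
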